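\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ox}{\otimes}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\mbox{ }

\vskip 1cm

\centerline{\Large\bf A SHORT CONSTRUCTION OF SYMPLECTIC}

\bigskip

\centerline{\Large\bf SUBMANIFOLDS WITH CONTACT BORDER}

\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc Abstract}
{\small We give an elementary proof of Presas' theorem on symplectic submanifolds of
a symplectic manifold with contact border. The submanifold is the zero set of a sum of
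peak sections whose coefficients are all chosen at once by the Lov\'asz local lemma.
No polynomial approximation, algebraic geometry or iterated perturbation is involved.
The relative Lefschetz hyperplane theorem is read off from a single Morse function.}

\vskip 1cm

\section{Introduction.} \label{introduction}
Donaldson \cite{Do96} obtained symplectic hypersurfaces of closed symplectic manifolds
as zero sets of approximately holomorphic sections. His construction was extended to
bundles of higher rank by Auroux \cite{Au97}, to contact manifolds by Ibort,
Mart\'{\i}nez-Torres and Presas \cite{IMP00}, and to symplectic manifolds with contact
border by Presas \cite{Pr00}. Our purpose is to prove the last of these results
directly, without using any of the others.

\begin{theorem} \label{main_thm}
Let $(\bar{M},\omega)$ be a compact symplectic manifold of dimension $2n+2$ and of
integer class, with interior $M$, prequantizable bundle $L$ and contact border
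$(C,\theta)$. Let $E$ be a complex vector bundle of rank $r\geq 1$ over $M$. For every
sufficiently large $k$ there is a compact symplectic submanifold
$\bar{W}\subset\bar{M}$, transverse to $C$ and with boundary $\bar{W}\cap C$, such that
\begin{enumerate}
\item $\bar{W}\cap C$ is a contact submanifold of $C$;
\item the map $H_p(\bar{W},\bar{W}\cap C)\to H_p(\bar{M},C)$ is bijective for
$p\leq n-r$ and surjective for $p=n-r+1$;
\item $\bar{W}$ is Poincar\'e dual to $c_r(L^{\ox k}\ox E)$.
\end{enumerate}
\end{theorem}

Each component of $C$ may be convex or concave. The statement contains Theorem 1.1 of
\cite{Pr00}, where the range in (2) is one degree shorter; the range given here is the
one asserted in Section 4.1 of that paper.

The earlier arguments known to us share two steps. The first is a quantitative Sard
theorem, by which a perturbation of size $\delta$ yields transversality
$\delta(\log\delta^{-1})^{-c}$ on a ball. It is proved by polynomial approximation and
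estimates for algebraic sets. The second is Donaldson's induction over families of
distant balls, which succeeds because the loss in the first step is only logarithmic.
At the border, \cite{Pr00} adds a contact version of the first step and a Jackson-type
approximation theorem. Auroux \cite{Au02} simplified the first step by allowing affine
perturbations. Mohsen \cite{Mo13} extended it to real submanifolds, which gives the most
direct previous treatment of a contact hypersurface that we know; see also \cite{GP17}.
Both steps are still present in these works, and in the recent treatment of Riemann
surfaces in \cite{HX26}.

We use neither step. We cut off the peak sections at rescaled distance $\log k$ and add
them up with independent random coefficients. A dimension count shows that
$k^{-1/6}$-transversality fails on a given unit ball with probability at most
$k^{-1/6}$ times a power of $\log k$. The same count serves in the interior and along
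the contact distribution. The number of balls interacting with a given one is at most a
power of $\log k$, so by the local lemma some choice of coefficients works on all of
them. Unlike the methods above, this argument does not produce a transversality constant
independent of $k$. Theorem \ref{main_thm} does not need one.

Several ingredients are borrowed. The peak sections, the criterion for a zero set to be
symplectic and the index estimate for $\log|s|^2$ come from \cite{Do96,Au97}, and their
contact counterparts from \cite{IMP00}. Affine coefficients, and the description of
transversality by unit vectors in the fibre, are taken from \cite{Au02}. The charts are
those of \cite{Mo16}. The local lemma is due to Erd\H{o}s and Lov\'asz \cite{EL75}, and
it has served to combine local random choices in other geometric problems
\cite{NN12,Gu13,Ry20}. What we have not found in the literature is its use in place of
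Donaldson's two steps. All these ingredients are proved below, so that only textbook
differential geometry and topology are assumed.

Section \ref{defini} fixes the notation and deduces the existence of $\bar{W}$ from a
transversality statement, which is proved in Section \ref{transv}. Section \ref{topol}
establishes (2) and (3). There a logarithmic barrier at the border takes the place of the
doubling used in \cite{Pr00}.

\section{Definitions and results.} \label{defini}

\subsection{Manifolds with contact border.}
Put $D=\ker\theta$. To say that $C$ is a contact border means that each component has a
collar modelled on one side of a level $\{\lambda=\mathrm{const}\}$ of the
symplectization $(C\times\R^+,d(\lambda\theta))$. We only use that $\omega$ is symplectic
up to the border and that $\omega|_D$ is a positive multiple of $d\theta|_D$. The bundle
$L$ is a hermitian line bundle with a unitary connection of curvature $-i\omega$. As
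$M\subset\bar{M}$ is a homotopy equivalence, we may take $L$ and $E$ to be defined over
$\bar{M}$. We give $E$ a hermitian metric and a unitary connection.

Attach an open collar to $\bar{M}$ to get a manifold $M'$ without boundary, and extend
both bundles with their metrics and connections. The curvature of $L$ then extends
$\omega$, and the extension is symplectic once the collar is shrunk. Using the splitting
$TM'|_C=D\oplus D^{\perp\omega}$, choose a compatible almost-complex structure $J$ on $M'$
with $JD=D$. Let $g=\omega(\cdot,J\cdot)$.

Fix a smooth function $\rho$ on $M'$ which is positive on $M$ and zero on $C$, with
$d\rho\neq0$ on a compact neighborhood $U_0$ of $C$. The formula
$D=\ker d\rho\cap J\ker d\rho$ extends $D$ to a complex subbundle of rank $n$ of $TM'$
over $U_0$.

\subsection{Bounded and transverse sections.}
Throughout, $k$ is large and
$$ F=L^{\ox k}\ox E, \qquad R=\log k, \qquad \eta=k^{-1/6}. $$
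{\em All distances and norms refer to the metric $g_k=kg$}, and linear maps carry the
operator norm. Hermitian products are linear in the first variable. Constants, including
those in $O(\cdot)$, do not depend on $k$ or on the points considered. We write
$$ A\lesssim B \quad\mbox{if}\quad A\leq R^cB \mbox{ for some constant $c$ and all large } k. $$
In particular a nonnegative quantity which is $\lesssim\eta$ tends to zero. Since
$\eta^3=k^{-1/2}$, rescaling gives
\begin{equation} \label{scaling}
|\nabla J|=O(\eta^3), \qquad \Theta=-ik\omega+O(\eta^6), \qquad
|\nabla^2\rho|=O(\eta^3)|d\rho| \ \mbox{ on } U_0,
\end{equation}
where $\Theta$ is the curvature of $F$. We split $\nabla s=\partial s+\dbar s$ into its
complex linear and antilinear parts. Our sections of $F$ will satisfy, on all of $M'$,
\begin{equation} \label{bounds}
|s|+|\nabla s|+|\nabla^2s|\lesssim1, \qquad |\dbar s|+|\nabla\dbar s|\lesssim\eta^3.
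\end{equation}

\begin{definition} \label{def_trans}
Let $V$ be $TM'$ or $D$. A section $s$ of $F$ is $\eta$-transverse along $V$ at $y$ if
$$ |s(y)|+\big|\langle\partial s(y)|_V,u\rangle\big|>\eta
\quad\mbox{for every unit vector } u\in F_y. $$
\end{definition}

Here $\langle\partial s(y)|_V,u\rangle$ is a complex linear form on $V_y$, so it has the
same norm as its real part. The condition is open in $y$.

\begin{proposition} \label{main_propo}
For all large $k$ there is a section $s$ of $F$ satisfying (\ref{bounds}) which is
$\eta$-transverse along $TM'$ at every point of $\bar{M}$ and $\eta$-transverse along $D$
at every point of $C$.
\end{proposition}

\noindent {\bf Proof of the existence of $\bar{W}$ and of Theorem \ref{main_thm} (1):}
Take this section and let $\bar{W}$ be its zero set in $\bar{M}$. Let either
$y\in\bar{W}$ and $V=TM'$, or $y\in\bar{W}\cap C$ and $V=D$. We claim that for
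$0\leq t\leq1$ the real linear map
\begin{equation} \label{At}
A_t=(\partial s+t\,\dbar s)|_{V_y}\colon V_y\to F_y
\end{equation}
is onto and has symplectic kernel.

For every unit $u$ we have $|\re\langle A_t,u\rangle|\geq\eta-|\dbar s|\geq\eta/2$. This
is a lower bound for the adjoint of $A_t$, so $A_t$ has a right inverse $Q$ of norm at
most $2/\eta$. If $v\in\ker A_t$ is a unit vector, then $A_t(Jv)=-2it\,\dbar s(v)$. Hence
$w=Jv-QA_t(Jv)$ lies in $\ker A_t$ and $|w-Jv|\lesssim\eta^2$. Therefore
$k\omega(v,w)\geq1-|w-Jv|>0$, which proves the claim.

Now take $t=1$. Both $s$ and $s|_C$ vanish transversely, so $\bar{W}$ is a submanifold of
codimension $2r$, transverse to $C$ and with boundary $\bar{W}\cap C$. It is symplectic
by the case $V=TM'$. By the case $V=D$, the kernel of $\theta$ on $T(\bar{W}\cap C)$,
which is $\ker(\nabla s|_D)$, is a hyperplane on which $\omega$, and hence $d\theta$, is
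nondegenerate. So $\bar{W}\cap C$ is a contact submanifold.
\hfill $\Box$

\section{Achieving transversality.} \label{transv}
This Section proves Proposition \ref{main_propo}. We denote by $B_x$ the closed ball of
radius $1$ in $M'$ centered at $x$.

\subsection{Approximately holomorphic models.}
For $x\in\bar{M}$ choose unitary frames of $T_xM'$, $L_x$ and $E_x$. They determine
$g_k$-normal coordinates $z\in\C^{n+1}$ and, by parallel transport along rays, a unitary
trivialization of $F$. On the ball $|z|\leq4R$, the metric, the almost-complex structure
and the connection form of $F$ differ in $C^1$-norm by $\lesssim\eta^3$ from the flat
model, which consists of the Euclidean metric, the standard complex structure and
$$ \alpha_0=\frac14\sum_j(z_j\,d\bar{z}_j-\bar{z}_j\,dz_j). $$
To see this, use the unscaled coordinates $\zeta=k^{-1/2}z$. In them $g$ and $J$ are
standard at the origin, the connection form of $E$ vanishes at the origin, and that of
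$L$ is
$$ -i\int_0^1t\,\omega_{t\zeta}(\zeta,\cdot)\,dt
=-\frac{i}{2}\,\omega_x(\zeta,\cdot)+O(|\zeta|^2). $$
By compactness these data have derivatives bounded independently of $x$ and of the
frames. After multiplying the last form by $k$ and substituting $\zeta=k^{-1/2}z$, all the
errors and their first derivatives are $O(k^{-1/2}R^2)$.

Fix a smooth function $\beta$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For
$a=(a_0,\ldots,a_{n+1})\in(\C^r)^{n+2}$ define a section of $F$, supported within distance
$R$ of $x$, by
$$ \sigma_{x,a}=\beta(|z|/R)\,e^{-|z|^2/4}\,a(z), \qquad a(z)=a_0+\sum_{j=1}^{n+1}a_jz_j. $$
Let $\cA$ be the closed unit ball of $(\C^r)^{n+2}$.

\begin{lemma} \label{peak}
The sections $\sigma_{x,a}$ satisfy (\ref{bounds}), uniformly in $x\in\bar{M}$ and
$a\in\cA$. For $y\in B_x$ the linear map
$$ (\C^r)^{n+2}\to F_y\oplus\operatorname{Hom}_{\C}(T_yM',F_y), \qquad
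a\mapsto\big(\sigma_{x,a}(y),\partial\sigma_{x,a}(y)\big), $$
has an inverse of norm $O(1)$.
\end{lemma}
\noindent {\bf Proof:}
We compute first in the flat model. The bounds on $\sigma_{x,a}$ and on its first two
derivatives are clear. The section $e^{-|z|^2/4}a(z)$ is holomorphic for $d+\alpha_0$. So
$\dbar\sigma_{x,a}$ is supported in $R/2\leq|z|\leq R$, and its $C^1$-norm is
$\lesssim e^{-R^2/16}\leq k^{-1}$. For $|z|\leq1$ the map in the statement is
$$ a\mapsto e^{-|z|^2/4}\Big(a(z),\ \sum_j\big(a_j-\tfrac12\bar{z}_j\,a(z)\big)dz_j\Big). $$
From its value one recovers in turn $a(z)$, the $a_j$ with $j\geq1$, and $a_0$, with
bounded coefficients. Passing from the model to the true structures changes all these
quantities by $\lesssim\eta^3$, which preserves both conclusions.
\hfill $\Box$

\subsection{Two facts from probability.}

\begin{lemma} \label{small}
Let $a$ be uniformly distributed in $\cA$. Let $T\colon(\C^r)^{n+2}\to\C^l$ be an affine
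map whose linear part has a right inverse of norm $O(1)$. Then
$\Prob(|T(a)|\leq t)=O(t^{2l})$, whatever the constant term of $T$.
\end{lemma}
\noindent {\bf Proof:}
Let $N$ be the kernel of the linear part. The set $\{a\in\cA:|T(a)|\leq t\}$ lies in the
product of the unit ball of $N$ and a ball of radius $O(t)$ in $N^{\perp}\cong\C^l$.
\hfill $\Box$

\medskip

The second fact is the Lov\'asz local lemma \cite{EL75}. We include the usual proof.

\begin{lemma} \label{LLL}
Consider finitely many events $\cE_i$ of probability at most $\epsilon$, and let
$\Delta\geq1$. Suppose that each $\cE_i$ is independent of the $\sigma$-algebra generated
by the other events, once at most $\Delta$ of them, its neighbors, are left out. If
$4\epsilon\Delta\leq1$, then with positive probability none of the events occurs.
\end{lemma}
\noindent {\bf Proof:}
Let $G_S$ be the event that no $\cE_j$ with $j\in S$ occurs. We show by induction on $|S|$
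that $\Prob(\cE_i\cap G_S)\leq2\epsilon\,\Prob(G_S)$ for all $i\notin S$. Let $S'$ be
obtained from $S$ by removing the neighbors of $i$. Then
$$ \Prob(G_S)\geq\Prob(G_{S'})-\sum_{j\in S\setminus S'}\Prob(\cE_j\cap G_{S'})
\geq(1-2\epsilon\Delta)\Prob(G_{S'})\geq\tfrac12\Prob(G_{S'}), $$
since either the sum is empty or the induction hypothesis applies to $S'$. By
independence,
$\Prob(\cE_i\cap G_S)\leq\Prob(\cE_i\cap G_{S'})\leq\epsilon\,\Prob(G_{S'})
\leq2\epsilon\,\Prob(G_S)$, as required. Adding one index at a time, we get
$\Prob(G_S)\geq(1-2\epsilon)^{|S|}>0$ for every $S$.
\hfill $\Box$

\subsection{Local result.}
Call a section {\em bad near $x$} if it fails to be $\eta$-transverse along $TM'$ at some
point of $\bar{M}\cap B_x$, or along $D$ at some point of $C\cap B_x$.

\begin{proposition} \label{local}
Let $s_0$ satisfy (\ref{bounds}), let $x\in\bar{M}$ and let $a$ be uniformly distributed in
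$\cA$. The probability that $s=s_0+\sigma_{x,a}$ is bad near $x$ is $\lesssim\eta$. This
estimate depends on $s_0$ only through the constants in (\ref{bounds}).
\end{proposition}
\noindent {\bf Proof:}
Let $(Y,V)$ be $(\bar{M},TM')$ or $(C,D)$, and let $m$ be the complex rank of $V$. What
matters is that in both cases
$$ \dim Y\leq2m+1. $$
We may assume that $Y$ meets $B_x$, so that $V$ is defined on all of $B_x$. In the
trivialization centered at $x$ put
$$ \Phi(y,[u])=|s(y)|+\big|\langle\partial s(y)|_V,u\rangle\big|,
\qquad y\in B_x,\quad u\in\C^r,\quad |u|=1. $$
We have to bound the probability that $\Phi\leq\eta$ somewhere on the compact set
$P=(Y\cap B_x)\times\CP^{r-1}$.

The section $s$ satisfies (\ref{bounds}). Also, the connection form, the derivative of $J$
and the derivative of the orthogonal projection onto $V$ are bounded on $B_x$. So $\Phi$
has a Lipschitz constant $\ell\lesssim1$ on $B_x\times\CP^{r-1}$ which does not depend on
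$a$.

In the chart, $\bar{M}\cap B_x$ lies in the unit ball. The set $C\cap B_x$ lies moreover in
a graph of bounded slope over a hyperplane, because by (\ref{scaling}) the direction of
$d\rho$ is almost constant on $B_x$. As $\CP^{r-1}$ has dimension $2r-2$, the set $P$ has
an $\eta$-dense subset $P_0$ with $O(\eta^{-(2m+2r-1)})$ elements. If $\Phi\leq\eta$
somewhere on $P$, then $\Phi\leq(\ell+1)\eta$ somewhere on $P_0$.

For a fixed $(y,[u])\in P_0$ consider the affine map
$$ a\mapsto\big(s(y),\langle\partial s(y)|_V,u\rangle\big)\in F_y\oplus V_y^*\cong\C^{r+m}. $$
Its linear part is the map of Lemma \ref{peak} followed by a projection, so it has a right
inverse of norm $O(1)$. We apply Lemma \ref{small} and sum over $P_0$. The probability in
question is at most
$$ O\big(\eta^{-(2m+2r-1)}\big)\cdot\big((\ell+1)\eta\big)^{2m+2r}\lesssim\eta. $$
Adding the contributions of the two pairs $(Y,V)$ ends the proof.
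\hfill $\Box$

\subsection{Globalization.} \mbox{}

\noindent {\bf Proof of Proposition \ref{main_propo}:}
Let $\Lambda\subset\bar{M}$ be a maximal set of points at mutual distances at least $1$.
It is finite, and the balls $B_x$, $x\in\Lambda$, cover $\bar{M}$. The open balls of radius
$1/2$ with the same centers are disjoint. Comparing volumes, at most $\Delta=O(R^{2n+2})$
points of $\Lambda$ lie within distance $3R$ of a given one.

Choose $a_x\in\cA$, for $x\in\Lambda$, uniformly and independently, and put
$$ s=\sum_{x\in\Lambda}\sigma_{x,a_x}. $$
Each point lies in the support of at most $\Delta$ summands. Hence $s$ and all its partial
sums satisfy (\ref{bounds}), with constants independent of the coefficients.

Let $\cE_x$ be the event that $s$ is bad near $x$. Fixing all the coefficients except $a_x$
and applying Proposition \ref{local}, we find $\Prob(\cE_x)\leq\epsilon$ for some
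$\epsilon\lesssim\eta$. The event $\cE_x$ is determined by the coefficients attached to
points within distance $R+1$ of $x$. None of these coefficients affects an event $\cE_{x'}$
with $x'$ at distance more than $3R$ from $x$, so $\cE_x$ is independent of the family of
all such events. Finally $4\epsilon\Delta\lesssim\eta$, so $4\epsilon\Delta\leq1$ for large
$k$. By Lemma \ref{LLL} there is a choice of coefficients for which no $\cE_x$ occurs.
\hfill $\Box$

\section{Topological considerations.} \label{topol}
We keep the section $s$ of Proposition \ref{main_propo} and its zero set $\bar{W}$.

\subsection{Relative Lefschetz hyperplane theorem.}
Assume $r\leq n+1$, since otherwise (2) says nothing. By openness, $s$ is $\eta$-transverse
along $D$ on some open neighborhood $U\subset U_0$ of $C$ in $\bar{M}$. Choose $\delta>0$
so small that the first two derivatives of $\delta\log\rho$ have norm at most $\eta^3$ on
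the compact set $\bar{M}\setminus U$. Both $U$ and $\delta$ depend on $k$, but the constants
below do not depend on them. Put
$$ Z=\bar{W}\cup C, \qquad \psi=\log|s|^2+\delta\log\rho\colon\ \bar{M}\setminus Z\to\R. $$
The function $\psi$ tends to $-\infty$ at $Z$.

\begin{lemma} \label{index}
For large $k$ the critical set of $\psi$ is compact, and at each of its points the Hessian
of $\psi$ has at least $n+2-r$ negative eigenvalues.
\end{lemma}
\noindent {\bf Proof:}
We work at a critical point $y$ and write $u=s/|s|$, so that
\begin{equation} \label{crit}
2\re\langle\nabla s,u\rangle/|s|=-\delta\,d\rho/\rho.
\end{equation}
Take $V=D$ if $y\in U$, and $V=TM'$ otherwise. The right hand side of (\ref{crit}) vanishes
on $V$ in the first case and has norm at most $\eta^3$ in the second. By (\ref{bounds}),
$$ \big|\langle\partial s|_V,u\rangle\big|=\big|\re\langle\partial s|_V,u\rangle\big|
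\lesssim\eta^3. $$
Transversality along $V$, followed by (\ref{crit}), now gives
\begin{equation} \label{lower}
|s|\geq\eta/2, \qquad \delta\,|d\rho|/\rho\lesssim\eta^{-1}.
\end{equation}
Thus critical points accumulate neither at $\bar{W}$ nor at $C$, and they form a compact
set.

The Hessian of $\psi$ at $y$ is the quadratic form
$$ H(v)=\frac{2\re\langle\nabla^2_{v,v}s,u\rangle}{|s|}+\frac{q(\nabla_vs)}{|s|^2}
+\delta\,\nabla^2_{v,v}\log\rho, $$
where $q(\xi)=2|\xi|^2-4(\re\langle\xi,u\rangle)^2$. The complex subspace
$K=\{v\in T_yM:\partial s(v)\in\C u\}$ has complex dimension at least $n+2-r$. For a unit
vector $v\in K$ we estimate what each of the three terms contributes to $H(v)+H(Jv)$.

{\em First term.} Differentiating $2\dbar s(w)=\nabla_ws+i\nabla_{Jw}s$ and using
(\ref{scaling}) and (\ref{bounds}), we get
$|\nabla^2_{w,w}s+i\nabla^2_{w,Jw}s|\lesssim\eta^3$ for unit $w$. Add the cases $w=v$ and
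$w=Jv$. Since $\nabla^2_{v,Jv}s-\nabla^2_{Jv,v}s=\Theta(v,Jv)s$ and
$i\Theta(v,Jv)=1+O(\eta^6)$, the result is
$$ |\nabla^2_{v,v}s+\nabla^2_{Jv,Jv}s+s|\lesssim\eta^3. $$
By (\ref{lower}) the contribution is $-2$, up to an error $\lesssim\eta^2$.

{\em Second term.} The vector $\xi=\partial s(v)$ lies in $\C u$, so
$q(\xi)+q(i\xi)=4|\xi|^2-4|\langle\xi,u\rangle|^2=0$. Moreover $|\xi|\lesssim1$, and
$\nabla_vs$ and $\nabla_{Jv}s$ differ from $\xi$ and $i\xi$ by $\lesssim\eta^3$. By
(\ref{lower}) the contribution has modulus $\lesssim\eta^3/\eta^2=\eta$.

{\em Third term.} If $y\notin U$ it contributes at most $2\eta^3$. If $y\in U$, then for
unit $w$
$$ \delta\,\nabla^2_{w,w}\log\rho
=\delta\,\frac{\nabla^2_{w,w}\rho}{\rho}-\delta\,\frac{d\rho(w)^2}{\rho^2}
\leq O(\eta^3)\,\frac{\delta\,|d\rho|}{\rho}\lesssim\eta^2, $$
by (\ref{scaling}) and (\ref{lower}).

Hence, for large $k$, $H(v)+H(Jv)<0$ for all nonzero $v\in K$. A real subspace
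$K_+\subset K$ on which $H\geq0$ therefore satisfies $K_+\cap JK_+=0$, and so has at most
half the real dimension of $K$. It follows that $H|_K$, and with it $H$, has at least
$n+2-r$ negative eigenvalues.
\hfill $\Box$

\medskip

\noindent {\bf Proof of Theorem \ref{main_thm} (2):}
By Lemma \ref{index}, a $C^2$-small compactly supported perturbation turns $\psi$ into a
Morse function with finitely many critical points, all of index at least $n+2-r$. The sets
$\{\psi\geq t\}$ are compact. So, for $t$ below all the critical values, $\bar{M}$ is
obtained up to homotopy from $Z_t=Z\cup\{\psi\leq t\}$ by attaching cells of dimension at
least $n+2-r$ (see \cite[\S3]{Mi63}). Thus $H_p(\bar{M},Z_t)=0$ for $p\leq n+1-r$.

As $\bar{W}$ is transverse to $C$, both are subcomplexes of a triangulation of $\bar{M}$.
In particular $Z$ is a deformation retract of an open neighborhood $N$, and $Z_t\subset N$
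for $t$ sufficiently negative. The isomorphism $H_p(\bar{M},Z)\to H_p(\bar{M},N)$ then
factors through $H_p(\bar{M},Z_t)$, whence
$$ H_p(\bar{M},Z)=0 \quad\mbox{for } p\leq n+1-r. $$
Excision identifies $H_p(\bar{W},\bar{W}\cap C)$ with $H_p(Z,C)$, so the exact sequence of
the triple $(\bar{M},Z,C)$ reads
$$ H_{p+1}(\bar{M},Z)\to H_p(\bar{W},\bar{W}\cap C)\to H_p(\bar{M},C)\to H_p(\bar{M},Z). $$
The middle map is bijective for $p\leq n-r$ and surjective for $p=n-r+1$.
\hfill $\Box$

\subsection{Homology class of the submanifolds.} \mbox{}

\noindent {\bf Proof of Theorem \ref{main_thm} (3):}
Orient $\bar{W}$ by means of the isomorphism $\nabla s$ between its normal bundle and $F$.
Being a transverse zero set, it then represents in $H_{2n+2-2r}(\bar{M},C)$ the Poincar\'e
dual of the Euler class of $F$, which is $c_r(L^{\ox k}\ox E)$. It remains to see that this
is the symplectic orientation. Take $V=TM'$ in (\ref{At}). Each $\ker A_t$ receives one
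orientation from the surjection $A_t$ and another from $\omega$, and both vary continuously
with $t$. They agree for $t=0$ because $A_0$ is complex linear, so they agree for $t=1$.
\hfill $\Box$

\begin{thebibliography}{xxxxxx}

\bibitem[Au97]{Au97} D. Auroux. {\it Asymptotically holomorphic families of symplectic
submanifolds}. Geom. Funct. Anal., {\bf 7}, 971--995 (1997).

\bibitem[Au02]{Au02} D. Auroux. {\it A remark about Donaldson's construction of symplectic
submanifolds}. J. Symplectic Geom., {\bf 1}, 647--658 (2002).

\bibitem[Do96]{Do96} S. K. Donaldson. {\it Symplectic submanifolds and almost-complex
geometry}. J. Diff. Geom., {\bf 44}, 666--705 (1996).

\bibitem[EL75]{EL75} P. Erd\H{o}s, L. Lov\'asz. {\it Problems and results on 3-chromatic
hypergraphs and some related questions}. In Infinite and Finite Sets, Colloq. Math. Soc.
J\'anos Bolyai, {\bf 10}, 609--627 (1975).

\bibitem[GP17]{GP17} E. Giroux, J. Pardon. {\it Existence of Lefschetz fibrations on Stein
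and Weinstein domains}. Geom. Topol., {\bf 21}, 963--997 (2017).

\bibitem[Gu13]{Gu13} L. Guth. {\it Contraction of areas vs.\ topology of mappings}.
Geom. Funct. Anal., {\bf 23}, 1804--1902 (2013).

\bibitem[HX26]{HX26} H. Hedenmalm, S.-Y. Xie. {\it Uniform Green packing and quantitative
transversality on compact Riemann surfaces}. arXiv:2610.14990 (2026).

\bibitem[IMP00]{IMP00} A. Ibort, D. Mart\'{\i}nez-Torres, F. Presas. {\it On the
construction of contact submanifolds with prescribed topology}. J. Diff. Geom., {\bf 56},
235--283 (2000).

\bibitem[Mi63]{Mi63} J. Milnor. {\it Morse Theory}. Annals of Mathematics Studies 51,
Princeton University Press (1963).

\bibitem[Mo13]{Mo13} J.-P. Mohsen. {\it Transversalit\'e quantitative en g\'eom\'etrie
symplectique: sous-vari\'et\'es et hypersurfaces}. arXiv:1307.0837 (2013).

\bibitem[Mo16]{Mo16} J.-P. Mohsen. {\it Limit holomorphic sections and Donaldson's
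construction of symplectic submanifolds}. arXiv:1610.06111 (2016).

\bibitem[NN12]{NN12} A. Naor, O. Neiman. {\it Assouad's theorem with dimension independent
of the snowflaking}. Rev. Mat. Iberoam., {\bf 28}, 1123--1142 (2012).

\bibitem[Pr00]{Pr00} F. Presas. {\it Submanifolds of symplectic manifolds with contact
border}. arXiv:math/0007037 (2000).

\bibitem[Ry20]{Ry20} S.-Y. Ryoo. {\it Embedding snowflakes of Carnot groups into bounded
dimensional Euclidean spaces with optimal distortion}. arXiv:2004.07441 (2020).

\end{thebibliography}
\end{document}
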